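# A short proof of the welfare-preserving ε-BIC to BIC theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conitzer, Feng, Parkes and Sodomka showed that an ε-Bayesian incentive compatible mechanism can be made exactly Bayesian incentive compatible with no loss of welfare and with revenue loss at most $\varepsilon\sum_i|T_i|$, where $T_i$ is the type space of agent $i$. We give a short proof of the full theorem. It uses one transportation problem and one longest-path computation per agent. We then show that the same construction attains the exact worst-case revenue loss for every prior.

## 1. The theorem

There are $n$ agents with independent private types. Agent $i$'s type has distribution $f_i$ with finite support $T_i$, and $m_i=|T_i|$. With type $s$ she has value $v_i(s,o)\ge 0$ for outcome $o$. Her utility is value minus payment. The set of outcomes is arbitrary.

Fix a possibly randomized mechanism $M$. Suppose agent $i$ has type $s$ and reports $t$, while the others report truthfully. Let $V_i(s,t)$ be her expected value and $P_i(t)$ her expected payment. Her interim utility and regret are

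$$u_i(s,t)=V_i(s,t)-P_i(t),\qquad r_i(s)=\max_t u_i(s,t)-u_i(s,s)\ \ge 0 .$$

We use the following standard terms.

- $M$ is **ε-BIC** if $r_i(s)\le\varepsilon$ for all $i,s$. It is **BIC** if it is 0-BIC.
- $M$ is **ε-EEIC** if each agent's gain from her best misreport, chosen after seeing the whole type profile, has expectation at most $\varepsilon$. A maximum of expectations is at most the expectation of the maximum, so this implies $\sum_s f_i(s)r_i(s)\le\varepsilon$.
- $M$ is **interim IR** if $u_i(s,s)\ge0$ for all $i,s$. It is **ex post IR** if a truthful agent never pays more than her value for the realized outcome. Ex post IR implies interim IR.

Let $W(M)$ and $R(M)$ be the expected welfare and revenue under truthful reports. As in [4], the priors are known and the interim quantities $V_i,P_i$ are available from an oracle.

**Theorem 1** ([4, Main Result 1 and Theorem 6]). *Let $M$ be interim IR. Suppose that $M$ is ε-BIC, or that $M$ is ε-EEIC and every $f_i$ is uniform. Then there is a mechanism $M'$ such that:*

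1. *$M'$ is BIC and ex post IR, and its payments are nonnegative;*
2. *$W(M')\ge W(M)$ and $R(M')\ge R(M)-\varepsilon\sum_i m_i$;*
3. *$M'$ and $M$ have the same ex ante distribution of outcomes (allocation invariance);*
4. *$M'$ can be constructed in $\mathrm{poly}(\sum_i m_i)$ arithmetic operations and oracle calls.*

In [4], $M'$ inherits whichever form of IR $M$ has. Item 1 covers both cases.

We use the two alternative hypotheses only through their common consequence

$$\sum_{s\in T_i} r_i(s)\le m_i\varepsilon\qquad\text{for every } i. \tag{1}$$

## 2. Previous work and what is new

**The original proof.** The only proof of the full theorem that I know of is the one in [4]. It maintains a regret graph and alternates two operations: rotating fractions of outcomes around a shortest cycle, and lowering the payments of a node and all its ancestors. The analysis tracks the total edge weight and the revenue through these operations. It treats in turn one uniform agent, one general agent, and many agents. The last step appeals to Border's lemma for feasibility.

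**Related transformations.** Daskalakis and Weinberg [5] and Rubinstein and Weinberg [10] obtain revenue loss of order $\sqrt\varepsilon$, without preserving welfare.

Bei and Huang [1], and independently Hartline, Kleinberg and Malekian [7], replace each report by an identically distributed *surrogate* drawn from an optimal fractional assignment. They use dual variables as prices. This preserves welfare but can lose all of the original revenue. I use their surrogate scheme, together with the proportional payment rule of [1].

Cai, Oikonomou, Velegkas and Zhao [3] observed that the choice among optimal dual solutions controls the revenue. Using a regularized assignment, they obtain revenue loss $O(n\varepsilon\max_i m_i)$ for ε-BIC mechanisms. Their result is a revenue guarantee in a harder query model, with running time polynomial in $1/\varepsilon$ as well.

**Fair division.** Longest-path payments go back to Rochet [9]. They were used to bound envy-eliminating subsidies in [6, 2]. In that language, Kawase, Makino, Sumita, Tamura and Yokoo [8, Lemma 3] proved what amounts to the uniform case of Lemma 2 below, with sharp constants. The idea of taking longest paths after subtracting a nonnegative amount from each node's outgoing arcs appears there. They justify it with two further lemmas, which show that the minimum subsidies are unchanged.

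**What is new.**

- *A short proof of Theorem 1 (Section 3).* We write the assignment problem as a circulation, so that the discounts do not occur in the dual objective. They can then be replaced by longest-path lengths with no further argument, for any prior. The proof needs no iterative repair, termination argument, separate uniform case or feasibility theorem.
- *The exact worst-case revenue loss for every prior (Section 5),* under both ε-BIC and ε-EEIC. This is not needed for Theorem 1.

The existence proof quotes only linear programming duality, and Section 4 proves the special case that it uses. The running time relies on standard network algorithms.

## 3. The proof

The lemma says that, after small discounts, every type can be given a best response without changing the distribution of reports.

**Lemma 2.** *Let $f$ be a distribution on a finite set $T$, and let $u:T\times T\to\mathbb R$. Put $g(s,t)=u(s,t)-u(s,s)$ and $r(s)=\max_t g(s,t)\ge 0$. There are a distribution $\pi$ on $T\times T$ with both marginals equal to $f$, and discounts $d:T\to[0,\sum_s r(s)]$, such that*

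$$\pi(s,t)>0\quad\Longrightarrow\quad t\text{ maximizes }u(s,\cdot)+d(\cdot).$$

*Proof.* Consider the linear program

$$\max_{\pi\ge0}\ \sum_{s,t}\pi(s,t)g(s,t)\quad\text{subject to}\quad\sum_t\pi(s,t)=f(s),\quad \sum_t\pi(s,t)-\sum_t\pi(t,s)=0\quad(s\in T). \tag{P}$$

Its feasible points are the distributions with both marginals $f$. They form a nonempty compact set. The dual, in free variables $y$ and $d$, is

$$\min\ \sum_s f(s)y(s)\quad\text{subject to}\quad d(s)\ \ge\ g(s,t)-y(s)+d(t)\quad(s,t\in T). \tag{D}$$

Take optimal solutions $\pi$ and $(y,d_0)$. In the complete directed graph on $T$, give the arc $s\to t$ length $g(s,t)-y(s)$. The dual constraints give two facts.

- Setting $t=s$ shows that $y(s)\ge0$. So every arc leaving $s$ has length at most $r(s)$.
- Summing around a cycle cancels $d_0$. So no cycle has positive length.

Let $d(s)$ be the greatest length of a walk starting at $s$, the empty walk included. By the second fact, the maximum is attained by a simple path. By the first, $0\le d(s)\le\sum_{s'}r(s')$.

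Prepending the arc $s\to t$ to a longest walk from $t$ shows that $(y,d)$ is feasible for (D). **The objective depends only on $y$, so $(y,d)$ is also optimal.** By complementary slackness, the inequality

$$g(s,t)+d(t)\le y(s)+d(s),$$

which holds for all $t$, is an equality whenever $\pi(s,t)>0$. Such a $t$ therefore maximizes $g(s,\cdot)+d(\cdot)$, and hence $u(s,\cdot)+d(\cdot)$. ∎

*Proof of Theorem 1.* Apply Lemma 2 to each pair $(f_i,u_i)$ to obtain $\pi_i$ and $d_i$. Define prices

$$q_i(t)=P_i(t)-d_i(t)+c_i,$$

where $c_i\ge0$ is the least constant that makes all of agent $i$'s prices nonnegative. Then

$$\pi_i(s,t)>0\quad\Longrightarrow\quad V_i(s,t)-q_i(t)=\max_{t'}\,[V_i(s,t')-q_i(t')]\ \ge\ 0. \tag{2}$$

The equality is Lemma 2. For the inequality, if $c_i=0$, take $t'=s$ and use interim IR and $d_i\ge0$. If $c_i>0$, take a $t'$ whose price is zero.

**The mechanism $M'$.** On reports $s_1,\dots,s_n$:

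1. Independently for each $i$, draw a surrogate $t_i$ with probability $\pi_i(s_i,t_i)/f_i(s_i)$.
2. Run $M$ on $(t_1,\dots,t_n)$ and adopt its outcome $o$.
3. Charge agent $i$ the fraction $q_i(t_i)/V_i(s_i,t_i)$ of her reported value $v_i(s_i,o)$.

If $V_i(s_i,t_i)=0$, then $q_i(t_i)=0$ by (2), and we take the fraction to be $0$.

**Ex post IR and nonnegative payments.** By (2), the fraction lies in $[0,1]$.

**Allocation invariance.** The surrogates of truthful agents are independent, and $t_j$ has distribution $f_j$. So under truthful reports $M$ receives its original input distribution. Every outcome is feasible because $M$ produced it.

**BIC.** Let agent $i$ have true type $s$, and let the others be truthful. Condition on her report $s_i$ and surrogate $t_i$. The other surrogates still have distribution $\prod_{j\ne i}f_j$, so $v_i(s_i,o)$ has mean $V_i(s_i,t_i)$. Her expected payment is therefore $q_i(t_i)$, and her expected utility is $V_i(s,t_i)-q_i(t_i)$. By (2), reporting $s$ always yields a surrogate that maximizes this quantity.

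**Welfare.** Under truthful reports, (2) gives

$$V_i(s_i,t_i)-q_i(t_i)\ \ge\ V_i(s_i,s_i)-q_i(s_i).$$

Take expectations. The prices cancel because $s_i$ and $t_i$ have the same distribution. Summing over $i$ gives $W(M')\ge W(M)$.

**Revenue.** Since $t_i\sim f_i$ and $c_i\ge0$, Lemma 2 and (1) give

$$R(M)-R(M')\ \le\ \sum_i\sum_t f_i(t)d_i(t)\ \le\ \sum_i\sum_s r_i(s)\ \le\ \varepsilon\sum_i m_i. \tag{3}$$

**Running time.** Program (P) is an $m_i\times m_i$ transportation problem, so optimal primal and dual solutions can be found in $\mathrm{poly}(m_i)$ arithmetic operations [11]. (The usual dual has constraints $\alpha(s)+\beta(t)\ge g(s,t)$; take $y=\alpha+\beta$ and $d_0=-\beta$.) The Bellman–Ford algorithm then finds $d_i$ in $O(m_i^3)$ operations. Each run of $M'$ calls $M$ once. ∎

## 4. Two remarks on the use of duality

**Duality alone does not give the revenue bound.** Sell one item at price $1$ to a buyer whose value is $0$ or $1$. Here $\varepsilon=0$. Yet $y=0$, $d_0(0)=0$, $d_0(1)=1$ is optimal for (D), and these discounts give away all the revenue. The bound comes from replacing $d_0$ by $d$.

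**The duality we need has a direct proof.** This is the standard cyclical monotonicity argument. Let $\pi$ maximize (P). For each $(s,t)$ with $\pi(s,t)>0$ and each $t'$, draw an arc $t\to t'$ of length $g(s,t')-g(s,t)$.

Suppose some cycle has positive length. For each of its arcs, move the same small mass from $(s,t)$ to $(s,t')$. This preserves both marginals and increases the objective, a contradiction.

So the greatest length $d_0(t)$ of a walk from $t$ is finite. It satisfies $g(s,t)+d_0(t)\ge g(s,t')+d_0(t')$ whenever $\pi(s,t)>0$. Put

$$y(s)=\max_t\,[g(s,t)+d_0(t)]-d_0(s).$$

Then $(y,d_0)$ is feasible for (D), with equality on the support of $\pi$. Averaging over $\pi$ gives $\sum fy=\sum\pi g$. Now let $(y,d)$ be any feasible pair with this $y$. Its slacks are nonnegative and have $\pi$-average $\sum fy-\sum\pi g=0$, so they vanish on the support of $\pi$. This is all that Lemma 2 uses.

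## 5. The exact worst-case loss

The bound in Theorem 1 is known to be tight up to a constant factor for uniform priors [4, Theorems 2 and 7]. We now determine the exact constant for every prior.

For a distribution $f$ with probabilities $0<a_1\le\dots\le a_m$, define

$$A(f)=\sum_{k=1}^m(k-1)a_k,\qquad B(f)=\frac{1-a_2}{a_1},$$

with $B(f)=0$ when $m=1$. For uniform $f$, these equal $(m-1)/2$ and $m-1$.

**Theorem 3.** *Fix any priors $f_1,\dots,f_n$ and any $\varepsilon\ge 0$. For every interim IR mechanism $M$, the mechanism $M'$ of Section 3 satisfies items 1, 3 and 4 of Theorem 1, has $W(M')\ge W(M)$, and obeys*

$$R(M)-R(M')\le\begin{cases}\varepsilon\sum_iA(f_i)&\text{if $M$ is $\varepsilon$-BIC},\\[2pt] \varepsilon\sum_iB(f_i)&\text{if $M$ is $\varepsilon$-EEIC}.\end{cases}$$

*In each case there are valuations and an ex post IR mechanism $M$ of that kind for which every BIC, interim IR mechanism with welfare at least $W(M)$ loses at least this much revenue.*

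*Proof.* Section 3 used (1) only in the last inequality of (3), so only the revenue claims need proof. An agent with one type has $d_i=0$ and contributes nothing to either bound.

**Upper bounds.** Fix an agent with $m\ge2$ types and drop the index $i$. In the graph of Lemma 2, let $h(s)$ be the fewest arcs in a longest walk from $s$. Label the types $1,\dots,m$ in nondecreasing order of $h$.

Take a longest walk from $k$ with fewest arcs. Each suffix is itself a longest walk with fewest arcs, so $h$ strictly decreases along the walk. Its arcs therefore leave distinct types in $\{2,\dots,k\}$. Hence

$$\sum_k f(k)d(k)\ \le\ L:=\sum_{k=2}^m f(k)\sum_{j=2}^k r(j). \tag{4}$$

By the first inequality of (3), it suffices to bound $L$.

If $M$ is ε-BIC, then $L\le\varepsilon\sum_k(k-1)f(k)\le\varepsilon A(f)$ by the rearrangement inequality.

If $M$ is ε-EEIC, then $\sum_j f(j)r(j)\le\varepsilon$, so

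$$L\le(1-f(1))\sum_{j\ge2}r(j)\le\varepsilon\,\frac{1-f(1)}{\min_{j\ge2}f(j)}.$$

If $f(1)\ge a_2$, the last fraction is at most $B(f)$. Otherwise it equals $(1-a_1)/a_2$. This is also at most $B(f)$, because

$$a_2(1-a_2)-a_1(1-a_1)=(a_2-a_1)(1-a_1-a_2)\ge0 .$$

**Lower bounds.** We adapt the chain examples of [4, Theorem 2] and [8, Example 1]. Start with one agent. Take any labelling $1,\dots,m$ of her types, any numbers $\rho_1=0$ and $\rho_2,\dots,\rho_m\ge0$, and any $K>\max_k\rho_k$.

The outcomes are $1,\dots,m$. Type $k$ values outcome $k$ at $kK$. If $k\ge2$, it values outcome $k-1$ at $(k-1)K+\rho_k$. All other values are zero. On report $k$, the mechanism $M$ selects outcome $k$ and charges $kK$. Thus $M$ is ex post IR, $R(M)=W(M)$, and $r(k)=\rho_k$.

Every type receives its unique most valuable outcome. So any mechanism with welfare at least $W(M)$ has the same allocation rule. If that mechanism is BIC and interim IR, its truthful utilities satisfy

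$$U(1)\ge0,\qquad U(k)\ge U(k-1)+\rho_k\quad(k\ge2).$$

Its revenue loss equals $\sum_kf(k)U(k)$, which is therefore at least the quantity $L$ in (4). It remains to choose the parameters.

- For ε-BIC, take $f(k)=a_k$ and $\rho_2=\dots=\rho_m=\varepsilon$. Then $L=\varepsilon A(f)$.
- For ε-EEIC with $m\ge 2$, take $f(1)=a_2$, $f(2)=a_1$, $\rho_2=\varepsilon/a_1$, and all other $\rho_k=0$. The expected regret is $\varepsilon$, and $L=\varepsilon B(f)$.

For $n$ agents, take the product of these instances, with each agent valuing only her own coordinate of the outcome. Ex post and interim regrets coincide, the efficient outcome is still unique, and the losses add. ∎

The constant $B(f)$ also accounts for the impossibility result for ε-EEIC mechanisms with nonuniform priors [4, Theorem 5]. In that example the smallest probability is proportional to $\varepsilon$, so $\varepsilon B(f)$ does not tend to zero.
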